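\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathrm{S}_n}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\out}{\operatorname{out}}

\title{Erasing Arcs in the Weak Order on Complete Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Can and Joyce on maximal chains in the weak order on complete quadrics.
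A permutation of the correct length lies in the $W$-set of a $\mu$-involution exactly when it has the same alphabets and inverts every $2$-cycle.
The theorem follows from this criterion by counting inversions once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a Borel subgroup $B$ of a semisimple group $G$ acts on a homogeneous $G$-variety with finitely many orbits.
Minimal parabolic subgroups carry orbit closures to larger ones, and the resulting partial order is the \emph{weak order}.
The saturated chains from an orbit closure to the top are labeled by reduced expressions, and the Weyl group elements so obtained form its \emph{$W$-set}.
Brion \cite{Brion} showed that $W$-sets govern the Schubert expansions of the associated cohomology classes.

The $\mathrm{SL}_n$-orbits in the variety of complete quadrics \cite{DP} correspond to compositions $\mu=(\mu_1,\dots,\mu_k)$ of $n$.
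For each of them, Can and Joyce \cite{CJ} computed the $W$-set of the closed $B$-orbit.
Their theorem is combinatorial, and we begin with the definitions needed to state it.

Write $w\in\Sn$ in one-line notation and cut it into \emph{strings} of lengths $\mu_1,\dots,\mu_k$.
The set of letters in a string is its \emph{alphabet}.
A string with alphabet $a_1<\dots<a_m$ is read as the permutation that sends $a_p$ to the $p$-th letter of the string.
A permutation $\pi=[\alpha_1|\cdots|\alpha_k]$ is a \emph{$\mu$-involution} if every string $\alpha_j$ is an involution.
The set $\I_\mu$ of these indexes the $B$-orbits in the orbit corresponding to $\mu$.
The simple transposition $s_i=(i,i+1)$ acts on $\pi\in\I_\mu$ as follows.
\begin{enumerate}
\item If $i+1$ precedes $i$ in $\pi$, then $s_i\cdot\pi=\pi$.
\item If $i$ precedes $i+1$ and they lie in different strings, the two letters are exchanged.
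\item If $i$ precedes $i+1$ in one string $\alpha$, then $\alpha$ is replaced by $s_i\alpha$ when it fixes both letters, and by $s_i\alpha s_i$ otherwise.
\end{enumerate}
For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $w\cdot\pi=s_{i_1}\cdot(\cdots(s_{i_l}\cdot\pi))$.
This is the action of the Richardson--Springer monoid \cite{RS}.
The relations $\pi\le w\cdot\pi$ define the \emph{reverse weak order}, with least element $e=[1\,2\cdots n]$ and greatest element $\pi_{0,\mu}=[n\cdots2\,1]$.
Its rank function is
\begin{equation}\label{eq:rank}
\ell_\mu(\pi)=\out(\pi)+\sum_{j=1}^k\frac{\ell(\alpha_j)+\exc(\alpha_j)}{2}.
\end{equation}
Here $\ell$ counts inversions, $\exc$ counts the $2$-cycles of an involution, and $\out$ counts the inversions whose two letters lie in different strings.
(In \cite{CJ}, $\out(\pi)$ appears as the least length obtainable by rearranging letters within strings.)
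The $W$-set of $\pi$ is
\[
W(\pi)=\{w\in\Sn : w\cdot e=\pi \text{ and } \ell(w)=\ell_\mu(\pi)\}.
\]

Let $\D_m$ consist of the permutations of $\{1,\dots,m\}$ in which, for every $a\le m/2$, the letter $m+1-a$ precedes $a$ and no letter $c$ with $a<c<m+1-a$ stands between them.
Let $\D_\mu$ consist of the $w\in\Sn$ whose $j$-th string, for every $j$, has the same alphabet as the $j$-th string of $\pi_{0,\mu}$ and the relative order of an element of $\D_{\mu_j}$.

\begin{Theorem}[Can--Joyce \cite{CJ}]\label{thm:main}
For every composition $\mu$ of $n$, we have $W(\pi_{0,\mu})=\D_\mu$.
\end{Theorem}

The proof in \cite{CJ} treats $\mu=(n)$ by induction on $n$.
It splits off a factor that moves the letters $1$ and $n$, evaluates that factor on $e$ in four cases, and then reaches general $\mu$ by a parabolic factorization.
Can, Joyce and Wyser \cite{CJW} describe $W(\pi)$ for every ordinary involution by five conditions, which they follow through six types of covering relation between matchings.
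Hamaker, Marberg and Pawlowski \cite{HMP} recover this from a classification of relative atoms, obtained by tracking cycles in colored matchings.
They also characterize $W$-sets as the shortest solutions of an inequality in Bruhat order.
Chou and Hamaker \cite{CH} pass from involutions to all $\mu$-involutions, again by a parabolic factorization.

We borrow the matching picture and the idea of tracking cycles from \cite{CJW,HMP}.
The difference is that we track a single condition on cycles: each $2$-cycle must be an inversion.
This is the first half of the first condition in \cite{CJW}, and all the other conditions turn out to be forced by length.
The criterion resembles the situation for fixed-point-free involutions, where $W$-sets consist of shortest conjugating permutations (compare \cite{RV}), but we have not found it in the literature.
Its proof handles both inclusions and all $\mu$ at once.
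No factorization, Bruhat order or classification of covers is needed, and we use nothing beyond the definitions above and the elementary relation between inversions and reduced expressions.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves the theorem.
Section~\ref{sec:cons}, which is not needed for that proof, recovers the descriptions of all $W$-sets in \cite{CJW,CH}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Permutations}

An \emph{inversion} of a word is a pair of letters $a<b$ such that $b$ precedes $a$.
Permutations are composed from right to left, so $s_iw$ arises from $w$ by exchanging the letters $i$ and $i+1$.
Thus $\ell(s_iw)=\ell(w)+1$ if $i$ precedes $i+1$ in $w$, and $\ell(s_iw)=\ell(w)-1$ otherwise.
In particular, if a reduced expression of $w$ begins with $s_i$, then $i+1$ precedes $i$ in $w$.

\subsection{Arcs}

The $2$-cycles of the strings of $\pi\in\I_\mu$ are its \emph{arcs}.
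Giving $\pi$ is the same as giving its list of alphabets together with disjoint arcs, each joining two letters of one alphabet.
For instance, $[526|41|3]$ has alphabets $\{2,5,6\},\{1,4\},\{3\}$ and arcs $\{2,5\},\{1,4\}$.

It is convenient to perform the moves in the definition of $s_i\cdot\pi$ regardless of the order of $i$ and $i+1$, as is standard for ordinary involutions \cite{RS,Hultman}.
Define $t_i\pi\in\I_\mu$ by these rules.
\begin{enumerate}
\item[(A)] If $i$ and $i+1$ lie in different strings, exchange them.
\item[(B)] If they lie in one string $\alpha$ and $\alpha(\{i,i+1\})=\{i,i+1\}$, replace $\alpha$ by $s_i\alpha$.
\item[(C)] If they lie in one string $\alpha$ and $\alpha(\{i,i+1\})\ne\{i,i+1\}$, replace $\alpha$ by $s_i\alpha s_i$.
\end{enumerate}
In (A) and (C), the labels $i$ and $i+1$ are exchanged throughout the alphabets and arcs.
In (B), the arc $\{i,i+1\}$ is added or removed.
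Hence $t_it_i\pi=\pi$.
By definition, $s_i\cdot\pi=t_i\pi$ whenever $i$ precedes $i+1$ in $\pi$.

Our tool is a variant of $t_i$ that never creates an arc.

\begin{Definition}
To obtain $d_i\pi$ from $\pi$, exchange the labels $i$ and $i+1$ throughout the alphabets and arcs, and erase the arc $\{i,i+1\}$ if it is present.
\end{Definition}

Thus $d_i\pi=t_i\pi$, unless $i$ and $i+1$ are fixed points of the same string, in which case $d_i\pi=\pi$.

\section{Weak Order on $\mu$-involutions}\label{sec:proof}

\begin{Definition}
A permutation $w\in\Sn$ \emph{fits} $\pi\in\I_\mu$ if corresponding strings of $w$ and $\pi$ have the same alphabet, and every arc of $\pi$ is an inversion of $w$.
\end{Definition}

\begin{Proposition}\label{prop:fit}
For every $\pi\in\I_\mu$,
\[
W(\pi)=\{w\in\Sn : w\text{ fits }\pi\text{ and }\ell(w)=\ell_\mu(\pi)\}.
\]
\end{Proposition}

We need two lemmas.
The first rests on the usual computation of ranks (see \cite{RS,Incitti} for $\mu=(n)$), which we carry out in full.

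\begin{Lemma}\label{lem:step}
The operators $s_i\cdot$ and $d_i$ change $\ell_\mu$ by at most one.
If $\ell_\mu(\pi)=\ell_\mu(\rho)+1$, then $\pi=s_i\cdot\rho$ if and only if $\rho=d_i\pi$.
\end{Lemma}

\begin{proof}
For any $\pi\in\I_\mu$, let $\varepsilon=1$ if $i$ precedes $i+1$ in $\pi$, and $\varepsilon=-1$ otherwise. We claim that
\begin{equation}\label{eq:step}
\ell_\mu(t_i\pi)=\ell_\mu(\pi)+\varepsilon.
\end{equation}
In case (A), $\out(\pi)$ changes by $\varepsilon$ and each string keeps its relative order.
In case (B), both $\ell(\alpha)$ and $\exc(\alpha)$ change by $\varepsilon$.
In case (C), $\varepsilon$ is the sign of $\alpha(i+1)-\alpha(i)$, because $\alpha=\alpha^{-1}$.
It is also the sign of $s_i\alpha(i+1)-s_i\alpha(i)$, because $\{\alpha(i),\alpha(i+1)\}\neq\{i,i+1\}$.
Therefore $\ell(s_i\alpha s_i)=\ell(s_i\alpha)+\varepsilon=\ell(\alpha)+2\varepsilon$, while $\exc$ is unchanged.
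This proves \eqref{eq:step}.

On any given element, each of $s_i\cdot$ and $d_i$ acts as $t_i$ or does nothing, so the first assertion follows.
For the same reason, if $\ell_\mu(\pi)=\ell_\mu(\rho)+1$, then either equation in the second assertion implies $\pi=t_i\rho$.
In that case \eqref{eq:step} shows that $i$ precedes $i+1$ in $\rho$ but not in $\pi$, so both equations hold.
\end{proof}

The second lemma says that, along a reduced expression, an arc gets erased exactly when its two ends cross.

\begin{Lemma}\label{lem:erase}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression.
Then $w$ fits $\pi$ if and only if $d_{i_l}\cdots d_{i_1}\pi=e$.
\end{Lemma}

\begin{proof}
The identity has no inversions, so it fits only $e$.
By induction on $l$, it suffices to show, for $i=i_1$, that $w$ fits $\pi$ if and only if $s_iw$ fits $d_i\pi$.
The alphabets of $w$ and $\pi$ undergo the same relabeling, so the conditions on alphabets are equivalent.
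An arc $\{a<b\}\ne\{i,i+1\}$ of $\pi$ becomes the arc $\{s_i(a)<s_i(b)\}$ of $d_i\pi$, and the former is an inversion of $w$ exactly when the latter is an inversion of $s_iw$.
The erased arc $\{i,i+1\}$, if present, imposes no condition, since it is already an inversion of $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fit}]
Suppose that $\ell(w)=\ell_\mu(\pi)=l$, and take any reduced expression $w=s_{i_1}\cdots s_{i_l}$.
The equation $w\cdot e=\pi$ says that there is a sequence $\pi=\rho_0,\rho_1,\dots,\rho_l=e$ with
\[
\rho_{j-1}=s_{i_j}\cdot\rho_j\qquad(1\le j\le l).
\]
By Lemma~\ref{lem:erase}, $w$ fits $\pi$ exactly when there is a sequence with the same endpoints and
\[
\rho_j=d_{i_j}\rho_{j-1}\qquad(1\le j\le l).
\]
Along a sequence of either kind, $\ell_\mu$ falls from $l$ to $0$ in $l$ steps of size at most one.
So it falls by exactly one at every step, and by Lemma~\ref{lem:step} the two kinds of sequence coincide.
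\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each alphabet of $\pi_{0,\mu}$ is an interval, and the arcs join the letters that are symmetric about its midpoint.
Call $a<c<b$ a \emph{triple} if $\{a,b\}$ is an arc of $\pi_{0,\mu}$, and call the triple \emph{bad} for $w$ if its letters appear in $w$ in the order $b,c,a$.
By definition, $\D_\mu$ consists of the permutations that fit $\pi_{0,\mu}$ and have no bad triple.

Let $A$ be the number of arcs and $T$ the number of triples.
Two letters of one alphabet that do not form an arc have different distances from the midpoint.
Hence they form one of the pairs $\{a,c\}$, $\{c,b\}$ for exactly one triple.
All pairs are inversions of $\pi_{0,\mu}$, so \eqref{eq:rank} gives
\[
\ell_\mu(\pi_{0,\mu})=\out(\pi_{0,\mu})+\frac{(A+2T)+A}{2}=\out(\pi_{0,\mu})+A+T.
\]
Now let $w$ fit $\pi_{0,\mu}$. Then $\out(w)=\out(\pi_{0,\mu})$, and all $A$ arcs are inversions of $w$.
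In any triple $b$ precedes $a$, so exactly one of $\{a,c\}$, $\{c,b\}$ is an inversion of $w$, unless the triple is bad, when both are.
Therefore
\[
\ell(w)=\ell_\mu(\pi_{0,\mu})+\#\{\text{bad triples for }w\}.
\]
Proposition~\ref{prop:fit} now gives $W(\pi_{0,\mu})=\D_\mu$.
\end{proof}

\begin{Example}
For $\mu=(3,1)$, the only arc of $\pi_{0,\mu}=[432|1]$ is $\{2,4\}$.
The permutations that fit are $[342|1]$, $[423|1]$ and $[432|1]$. The last has a bad triple, and the first two form $\D_\mu$.
The reduced expression $[3421]=s_1s_2s_3s_1s_2$ gives the maximal chain
\[
[432|1]\xrightarrow{d_1}[431|2]\xrightarrow{d_2}[421|3]\xrightarrow{d_3}[321|4]\xrightarrow{d_1}[132|4]\xrightarrow{d_2}[123|4],
\]
in which the arc is erased at the last step.
\end{Example}

\begin{Remark}
The background facts recalled in the introduction were not assumed.
The argument applies to each reduced expression separately, so the braid relations for the action are never used.
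Moreover, a word other than $\pi_{0,\mu}$ has some $i$ preceding $i+1$, and a word other than $e$ has some $i+1$ preceding $i$.
So \eqref{eq:step} shows that $\pi_{0,\mu}$ and $e$ are the greatest and least elements, and that $\ell_\mu$ is the rank function.
\end{Remark}

\section{Further Consequences}\label{sec:cons}

The same count describes every $W$-set.
The result is due to Can, Joyce and Wyser \cite{CJW} for $\mu=(n)$, and to Chou and Hamaker \cite{CH} in general.
Write each cycle of a string as $(a,b)$ with $a\le b$, where $a=b$ for a fixed point.

\begin{Corollary}
A permutation $w$ lies in $W(\pi)$ if and only if it fits $\pi$ and, for any two cycles $(a,b)$, $(a',b')$ of one string of $\pi$ with $a<a'$, the following hold.
\begin{enumerate}
\item[(i)] If $b<b'$, then $a$ precedes $b'$ in $w$.
\item[(ii)] If $b'<b$, then neither $a'$ nor $b'$ stands between $b$ and $a$ in $w$.
\end{enumerate}
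\end{Corollary}

\begin{proof}
Let $w$ fit $\pi$.
Arcs, and pairs of letters from different strings, contribute equally to $\ell(w)$ and $\ell_\mu(\pi)$.
For two cycles of one string, let $p$ count the inversions of $w$ with one letter in each cycle, and let $q$ be half the corresponding number for $\pi$.
Then $\ell(w)-\ell_\mu(\pi)$ is the sum of the numbers $p-q$.
By Proposition~\ref{prop:fit}, it suffices to show that $p\ge q$, with equality exactly under the stated condition.

If $b<a'$, then $q=0$, and $p=0$ exactly when $a$ precedes $b'$.

If $a<a'<b<b'$, then $q=1$, and $a'$ forms an inversion of $w$ with $a$ or $b$.
When $a$ precedes $b'$, the letters appear in the order $b,a,b',a'$ and $p=1$. Otherwise $\{a,b'\}$ is a further inversion.

If $b'<b$, each letter of the inner cycle contributes $1$ to $q$.
It contributes $2$ to $p$ if it stands between $b$ and $a$, and $1$ if it does not.
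\end{proof}

\end{document}
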